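\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\F}{\mathbb F}
\newcommand{\trial}{{}^3\!D_4(q)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{athm}{Theorem A}\newtheorem*{bthm}{Theorem B}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}

\begin{document}
\title[The iBNAW condition for $G_2(q)$ and $\trial$]{The inductive blockwise Navarro--Alperin weight condition for $G_2(q)$ and $\trial$}
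\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro's Galois refinement of the blockwise Alperin weight conjecture has been reduced to an inductive condition on finite simple groups. We prove that $G_2(q)$, $q\geqslant5$, and $\trial$ satisfy this condition at every prime.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $\ell$ a prime. A \emph{weight} of $G$ consists of an $\ell$-subgroup $Q$ and an irreducible Brauer character $\psi$ of $N_G(Q)$ which has defect zero as a character of $N_G(Q)/Q$. Alperin \cite{Al87} conjectured that every block has equally many irreducible Brauer characters and classes of weights. The absolute Galois group $\cH$ of $\F_\ell$ acts on both sets, and Navarro predicted that the two actions agree. With group automorphisms included, his conjecture is the following.

\begin{conj}[Navarro \cite{Na04}; see \cite{FFZ1,FFZ2}]
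There is a block preserving, $\cH\times\Aut(G)$-equivariant bijection from $\IBr(G)$ to the set of conjugacy classes of weights of $G$.
\end{conj}

Turull \cite{Tu} treated $\ell$-solvable groups. The recent preprint \cite{OA} proves Alperin's numerical statement for all finite groups; that statement does not involve $\cH$, and we do not use it. Feng, Fu and Zhou reduced Navarro's conjecture to a condition on simple groups, first without blocks \cite{FFZ1} and then with them \cite{FFZ2}. The latter is the \emph{inductive blockwise Navarro--Alperin weight} (iBNAW) \emph{condition}.

The block-free condition is verified in \cite{FFZ1} for groups of Lie type in defining characteristic and for groups with abelian Sylow $2$-subgroups. Recently Q.~Zhou \cite{Zh} dealt with the Suzuki and Ree groups. For $G_2(q)$ and $\trial$, Schulte \cite{Sch} established the inductive condition without Galois automorphisms. To our knowledge its Galois version was open for these groups in non-defining characteristic, even in block-free form. We prove:

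\begin{athm}
For every prime power $q\geqslant5$, the group $G_2(q)$ satisfies the iBNAW condition (Definition~\ref{def}) at every prime.
\end{athm}

(The groups $G_2(3)$ and $G_2(4)$ have non-trivial Schur multipliers and are not covered.)

\begin{bthm}
For every prime power $q$, the group $\trial$ satisfies the iBNAW condition at every prime.
\end{bthm}

We take two ideas from \cite{Sch}. As $\Out(G)$ is cyclic, one may aim to show that the stabilizer of a block fixes all its Brauer characters and weights, so that any bijection is equivariant. Secondly, local questions descend to subgroups fixed by field automorphisms, such as $G_2(q_0)\leqslant\trial$.

With Galois automorphisms, however, equivariance is no longer sufficient. One must also show that $\cH$ moves the \emph{extensions} of corresponding characters in the same way. Descent settles this for the principal $2$- and $3$-blocks. For the other blocks our main tool is Lemma~\ref{tate}, which uses Tate cohomology to turn coprime generalized decomposition numbers into a comparison of extensions.

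That lemma is modelled on Nagao's proof of Brauer's second main theorem and on the use of Tate cohomology in \cite{TV}. Lemma~\ref{cyc} adapts the approach to cyclic blocks in \cite{KS}, and Lemma~\ref{yok} is in the spirit of \cite{Pu90}. Frobenius eigenvalues were used to study extensions of unipotent characters in \cite{DuM}.

\section{Preliminaries}

\subsection{General Notation}
Our reference for blocks is \cite{Na98}. Let $k$ be an algebraic closure of $\F_\ell$ and $\cO$ its ring of Witt vectors. Brauer characters take values in $\cO$, and an ordinary character is \emph{$\ell$-rational} if it does so too. The group $\cH$ acts on $\cO$, hence on modules, blocks, Brauer characters and $\ell$-rational characters. We write $\chi^\circ$ for the restriction of $\chi$ to $\ell$-regular elements and $\cW(B)$ for the set of classes of weights of a block $B$. Stabilizers are denoted by subscripts.

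From now on $G$ is a non-abelian simple group with trivial Schur multiplier and cyclic outer automorphism group. We regard $G$ as a subgroup of $\cG:=\cH\times\Aut(G)$.

\subsection{The Inductive Condition}
Every Brauer character of $G$ extends to its stabilizer in $\Aut(G)$. So the projective representations in \cite{FFZ2} may be taken to be ordinary ones, and the condition takes the following form.

\begin{defi}\label{def}
The \emph{iBNAW condition} holds for $G$ and $\ell$ if there is a $\cG$-equivariant bijection from $\IBr(G)$ to the classes of weights with the following property. If $\varphi$ corresponds to $(Q,\psi)$ and $X=\Aut(G)_\varphi$, then there are extensions $\tilde\varphi\in\IBr(X)$ and $\tilde\psi\in\IBr(N_X(Q))$ such that
\begin{enumerate}[(i)]
\item for each $a\in\cG_{Q,\psi}$ there is $\mu_a\in\IBr(X/G)$ with $\tilde\varphi^a=\mu_a\tilde\varphi$ and $\tilde\psi^a=\mu_a\tilde\psi$;
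\item $\bl(\tilde\psi_{N_J(Q)})^J=\bl(\tilde\varphi_J)$ whenever $G\leqslant J\leqslant X$.
\end{enumerate}
\end{defi}

Given $G\leqslant\cA\leqslant\cG$, let $\Gamma/G$ be the Hall $\ell'$-subgroup of $(\cA\cap\Aut(G))/G$, and put $\Lambda=\IBr(\Gamma/G)$. This notation is kept throughout.

A \emph{pair} $x=(\sigma,\psi)$ consists of a chain $\sigma$ of $\ell$-subgroups of $G$, each normal in the largest one, and of $\psi\in\IBr(N_G(\sigma))$. It \emph{belongs} to the block $\bl(\psi)^G$. Weights are pairs, and we identify $\varphi\in\IBr(G)$ with $(1,\varphi)$.

We call $x$ \emph{stable} if $\cA=G\cA_{\sigma,\psi}$. In this case $N_\Gamma(\sigma)/N_G(\sigma)\cong\Gamma/G$, and $\Lambda$ acts simply transitively on the set $E(x)$ of extensions of $\psi$ to $N_\Gamma(\sigma)$. The group $\cA/G\cong\cA_{\sigma,\psi}/N_G(\sigma)$ also acts on $E(x)$. The map
$$\beta\colon\tilde\psi\longmapsto\bl(\tilde\psi)^\Gamma$$
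commutes with both actions.

\begin{defi}
Stable pairs $x,y$ are \emph{linked} (for $\cA$) if there is a bijection $E(x)\to E(y)$ which commutes with $\Lambda$ and $\cA$ and preserves $\beta$. A block $B$ is \emph{good} if there is a $\cG_B$-equivariant bijection $\IBr(B)\to\cW(B)$ under which each $\varphi$ is linked to its image for $\cA=\cG_\varphi$.
\end{defi}

Being linked is an equivalence relation.

\begin{lem}\label{crit}
If all blocks of $G$ are good, then the iBNAW condition holds.
\end{lem}

\begin{proof}
Choose bijections for a $\cG$-transversal of the blocks and transport them to the others. Let $\varphi$ correspond to $(Q,\psi)$, and take extensions to $\Gamma$ and $N_\Gamma(Q)$ which correspond under a link. As $X/\Gamma$ is an $\ell$-group, they extend uniquely to $X$ and $N_X(Q)$. Uniqueness gives (i).

For (ii), recall that Brauer induction is compatible with covering of blocks \cite[Lemma~2.1]{KM}. If $J\leqslant\Gamma$, then $\bl(\tilde\psi_{N_J(Q)})^J$ is therefore covered by $\bl(\tilde\varphi_\Gamma)$, which covers only $\bl(\tilde\varphi_J)$. For arbitrary $J$, both sides of (ii) cover $\bl(\tilde\varphi_{J\cap\Gamma})$, and only one block of $J$ does so.
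\end{proof}

\begin{lem}\label{rigid}
Let $B$ be an $\cA$-invariant block with defect group $D$. Assume that
\begin{enumerate}[(i)]
\item $B$ is principal and $\Gamma=GC_\Gamma(D)$, or
\item $\Aut(D)$ is an $\ell$-group.
\end{enumerate}
Then any two stable pairs belonging to $B$ are linked.
\end{lem}

\begin{proof}
The group $\Lambda$ is transitive on the blocks of $\Gamma$ covering $B$. If it acts freely, then $\beta$ identifies each $E(x)$ with this set of blocks, and we are done. In case (i) freeness follows from Alperin's theorem on isomorphic blocks \cite{Al76}.

In case (ii) let $(D,e)$ be a maximal $B$-Brauer pair. The group $N_\Gamma(D,e)/DC_\Gamma(D)_e$ is both an $\ell$-group and an $\ell'$-group, so it is trivial. The unique Brauer character in $e$ thus has $|\Gamma:G|$ extensions to $C_\Gamma(D)_e$. They lie in distinct blocks with central defect group, and so define pairwise non-conjugate maximal Brauer pairs of $\Gamma$.
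\end{proof}

\begin{lem}\label{bary}
Let $x,y_1,\dots,y_n$ be stable pairs such that the $y_i$ are linked to one another. Let $m_i\colon E(x)\times E(y_i)\to\mathbb Z$ be invariant under $\Lambda$ and $\cA$, and zero unless $\beta(\tilde x)=\beta(\tilde y)$. If the integers $\sum_{\tilde y}m_i(\tilde x,\tilde y)$ have greatest common divisor $1$, then $x$ is linked to $y_1$.
\end{lem}

\begin{proof}
Transport the $m_i$ to $E(x)\times E(y_1)$ along links. An integral combination of them is a function $m$ with the same properties and $\sum_{\tilde y}m(\tilde x,\tilde y)=1$. Then
$$\tilde x\longmapsto\Big(\prod_{\nu\in\Lambda}\nu^{\,m(\tilde x,\nu\tilde y)}\Big)\tilde y$$
is independent of $\tilde y\in E(y_1)$. It therefore commutes with $\Lambda$ and $\cA$, and in particular is bijective. If we take $\tilde y$ with $m(\tilde x,\tilde y)\ne0$, then only characters $\nu$ fixing the block $\beta(\tilde x)$ contribute. So the map preserves $\beta$.
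\end{proof}

\section{Construction of Links}

We first record how Green correspondence behaves under extension. Let $H\unlhd\tilde H$ have cyclic quotient of order prime to $\ell$, and let $S$ be an invariant simple $kH$-module with vertex $D$. Let $N_{\tilde H}(D)\leqslant\tilde H_1\leqslant\tilde H$ and $H_1=H\cap\tilde H_1$, and write $f$ for the Green correspondences.

If $\tilde S$ extends $S$, then $f(\tilde S)$ extends $f(S)$. Indeed, all summands of its restriction have vertex $D$, and $S_{H_1}$ has only one such summand. Any two extensions of $f(S)$ differ by a linear character of $\tilde H/H$, so all of them arise in this way. Finally, the block of $f(\tilde S)$ induces the block of $\tilde S$.

\begin{lem}\label{cyc}
Let $e$ be a block of $N_G(Q)$ with an abelian defect group $D$ such that $D/Q$ is cyclic. Let $e'$ be its Brauer correspondent in $N_G(\sigma)$, where $\sigma=(Q\leqslant D)$. There is a $\cG_{\sigma,e}$-equivariant bijection $\IBr(e)\to\IBr(e')$, $\psi\mapsto\psi'$. The pair $(Q,\psi)$ is stable if and only if $(\sigma,\psi')$ is, and then they are linked. In particular, blocks of $G$ with cyclic defect groups are good.
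\end{lem}

\begin{proof}
Let $Q=Q_0<\dots<Q_n=D$ have all indices equal to $\ell$. Let $H_i$ be the normalizer of the chain $Q_0<\dots<Q_i$, and $e_i$ the Brauer correspondent of $e$ in $H_i$. Note that $H_n=N_G(\sigma)$.

Each simple module $S$ in $e_i$ has vertex $D$ by \cite{Kn}. It therefore lies in a block of $H_i/Q_i$ with cyclic defect group $D/Q_i$. By the theory of such blocks \cite[Chap.~VII]{Fe}, the Green correspondent of $S$ in $H_{i+1}$ has a simple head, and taking this head gives a bijection $\IBr(e_i)\to\IBr(e_{i+1})$.

The composite of these bijections is canonical, hence equivariant, and the Frattini argument gives the claim on stability. Applying the same operations to extensions yields the link. Here we use the remarks above and the fact that restriction to a normal subgroup of $\ell'$-index preserves radicals of modules.
\end{proof}

\begin{lem}\label{nil}
Let $B$ be a nilpotent block with abelian defect group $D$. Assume that $N_{\Aut(G)}(D)$ normalizes an abelian subgroup $T\leqslant G$ with $O_\ell(T)=D$, and that the weight of $B$ is $(D,\Ind_T^{N_G(D)}\theta)$ for some $\theta\in\IBr(T)$. Then $B$ is good.
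\end{lem}

\begin{proof}
Take $\cA=\cG_B$ and $\cN=\cA_{D,\theta}$. By \cite{Pu88} the simple module $S$ of $B$ has vertex $D$ and an endo-permutation source. So $f(S)=\Ind_T^{N_G(D)}(V\otimes\theta)$ for an indecomposable $\cN$-invariant endo-permutation $kD$-module $V$ with vertex $D$.

For $R<D$ let $I_R$ be the augmentation ideal of $\F_\ell[D/R]$. By Dade's classification \cite{Da}, $V$ is a summand of the scalar extension of
$$V'=\bigotimes_{R<D}I_R^{\otimes n_R},$$
where negative exponents refer to duals. The $n_R$ are unique if we require $n_R\in\{0,1\}$ for cyclic $D/R$, and $n_R=0$ for $|D/R|=2$. They are therefore invariant under the group $Y$ of automorphisms of $D$ induced by $\cN$. So $V'$ is an $\F_\ell[D\rtimes Y]$-module, with $Y$ permuting the tensor factors. The Brauer quotient of $\operatorname{End}(I_R)$ at $D$ is one-dimensional, hence so is that of $\operatorname{End}(V')$. Thus $V$ occurs once in $V'\otimes k$, and all other summands have smaller vertices.

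Write $\Gamma_{D,\theta}=D\rtimes K$ with an $\ell'$-group $K$; then $\cN=\Gamma_{D,\theta}\,\cN_K$. As a module for $D\rtimes K$, the module $V'\otimes k$ has exactly one summand $\tilde V$ with vertex $D$. This summand extends $V$, is $\cN_K$-invariant, and is trivial on $C_K(D)$.

For each extension $\hat\theta$ of $\theta$ to $D\rtimes K$, the modules $\hat\theta$ and $\tilde V\otimes\hat\theta$ consequently lie in the same block. Sending $\Ind\hat\theta$ to the Green correspondent of $\Ind(\tilde V\otimes\hat\theta)$ is the required link.
\end{proof}

\begin{lem}\label{tate}
Let $\varphi\in\IBr(G)$ and $\chi\in\Irr(G)$ be $\cA$-invariant, with $\chi$ $\ell$-rational. Let $Q=\langle u\rangle\neq1$ be an $\ell$-subgroup with $\cA=G\cA_Q$. There is a map $M\colon E(\varphi)\to\mathbb Z\IBr(N_\Gamma(Q))$, commuting with $\Lambda$ and $\cA_Q$, such that
\begin{enumerate}[(i)]
\item each constituent of $M(\tilde\varphi)$ lies in a block which induces $\bl(\tilde\varphi)$;
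\item $M(\tilde\varphi)(y)=d_{\chi\varphi}\,\chi(uy)$ for all $\ell$-regular $y\in C_G(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the projective $\cO\Gamma$-module belonging to $\tilde\varphi$. Its restriction to $G$ is the one belonging to $\varphi$. The central idempotent $e_\chi$ has coefficients in the fraction field of $\cO$, so $Y=e_\chi P$ is an $\cO\Gamma$-lattice, with character $d_{\chi\varphi}\chi$ on $G$. Put $R=\langle u^\ell\rangle$ and
$$M(\tilde\varphi)=[\hat H^0(Q/R,Y^R)]-[\hat H^{-1}(Q/R,Y^R)].$$
Both Tate cohomology groups are $kN_\Gamma(Q)$-modules and subquotients of $Y$. Equivariance holds by transport of structure.

By Nagao's theorem, $Y=Y_1\oplus Y_2$ as a lattice for $N_\Gamma(Q)$, where $Y_1$ lies in blocks inducing $\bl(\tilde\varphi)$ and no summand of $Y_2$ has a vertex containing $Q$. Then $Y_2$ is relatively $R$-projective over $Q$. Hence $Y_2^R$ is free over $Q/R$ and contributes nothing. This proves (i).

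For (ii), split $Y$ into eigenlattices $Y'$ for $y$. Since $\cO$ is unramified, the eigenvalues of $u$ on $Y'$ of order at least $\ell^2$ sum to zero. So $u$ has the same trace on $Y'$ and on $Y'^R$. Rationally, $Y'^R$ is a sum of $a$ trivial modules and $b$ copies of the augmentation ideal of $Q/R$. The trace of $u$ is then $a-b$. By the Herbrand quotient, this equals $\dim\hat H^0-\dim\hat H^{-1}$. Summing over the eigenvalues of $y$ gives (ii).
\end{proof}

\section{Common Properties of the Two Series}

Let $G=\mathbf G^F$ be $G_2(q)$, $q\geqslant5$, or $\trial$, where $\mathbf G$ is adjoint and $q=p^f$. The group $\Out(G)$ is generated by the field automorphism $F_p$, except for $G_2(3^f)$. There it is generated by a graph automorphism $\gamma$ with $\gamma^2=F_3$. We put $\cG_1=\cH\times G\langle F_p\rangle$.

\subsection{Blocks}

\begin{prop}\label{defchar}
If $\ell=p$, then all blocks of $G$ are good.
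\end{prop}

\begin{proof}
This is essentially contained in \cite{FFZ1}. Fix a Sylow $p$-subgroup $U$. For a simple module $S$, let $U_I\leqslant U$ be the unipotent radical of the standard parabolic subgroup defined by those $F$-orbits of simple roots on which the highest weight of $S$ is constantly $q-1$. Then $S\mapsto(U_I,S^{U_I})$ is an equivariant bijection onto the classes of weights (cf.~\cite{Ca}). The map $\tilde S\mapsto\tilde S^{U_I}$ commutes with $\Lambda$ and $\cA$. It is the identity for the Steinberg module. All other simple modules lie in the principal block, which is covered by just one block of $\Gamma$ because $C_\Gamma(U)\leqslant U$.
\end{proof}

Let $\ell\ne p$ from now on. We need the following facts from \cite{Hi,HS,DeM,Ge,An94,An95}; see also \cite{Sch}. Every block $B$ satisfies $|\IBr(B)|=|\cW(B)|$ and lies in $\cE_\ell(G,s)$ for a semisimple $\ell'$-element $s$ of the dual group. If its defect groups are not cyclic, then $B$ has one of four types.
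\begin{enumerate}[(a)]
\item $\ell\leqslant3$ and $B$ is principal.
\item $s$ is regular, and $B$ is nilpotent. It has a defect group $D=O_\ell(T)$, where $T=\mathbf T^F$ and $\mathbf T=C^\circ_{\mathbf G}(D)$ is a maximal torus. Its weight is induced from a character of $T$.
\item $\ell=2$, $s\ne1$, and the centralizer of $s$ has type $A_1$ or $A_2$. The defect groups are semidihedral or wreathed. Non-conjugate weights of $B$ have non-isomorphic first components \cite[Prop.~4.27, 5.14]{Sch}.
\item $\ell$ is odd, $B$ is not as in (a), and $B=\bl(\theta)^G$. Here $\theta\in\IBr(T)$ for a maximal torus $T$, the group $D_0=O_\ell(T)$ has rank two, $C_G(D_0)=T$, and $W=N_G(T)_\theta/T$ is non-trivial.
\end{enumerate}

In type (d) there are two possibilities for $W_T=N_G(T)/T$. It may be dihedral of order $12$, and then $W$ is one of the reflection subgroups $C_2$, $C_2^2$, $\mathfrak S_3$, $W_T$. Otherwise $\ell\equiv1\bmod3$, $W_T\cong\SL_2(3)$, and $W$ is $C_3$ or $W_T$. We have $W=W_T$ exactly when $\theta=1$.

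The group $D_0$ is a defect group unless $\ell=3$ and $W=\mathfrak S_3$, which happens only for $\trial$; in that case we take $T$ with $W_T$ dihedral. The block determines $(T,\theta)$ up to conjugacy. The constituents of $R_T^G(\theta)$ form a basic set $\cX$ of $B$ with unitriangular decomposition matrix.

\begin{lem}\label{fix}
\begin{enumerate}[(i)]
\item In type (a), all Brauer characters in $B$ are rational.
\item In type (c), $\cG_B$ fixes $\IBr(B)$ pointwise.
\item In type (d), the characters in $\cX$ are $\ell$-rational, and $(\cG_1)_B$ fixes $\cX$ and $\IBr(B)$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Centralizers of non-trivial semisimple elements have only factors of type $A$. So every non-unipotent character is a rational combination of Deligne--Lusztig characters. The unipotent characters are fixed by $F_p$. They are rational, except for two characters of $G_2(q)$ which have values in $\mathbb Q(\sqrt{-3})$ and are of defect zero whenever $\ell=2$ or $5\leqslant\ell\mid q^2-1$ (see \cite[Chap.~4]{GM}).

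Hence in type (a) all ordinary characters take values in a field of $\ell$-power roots of unity, which gives (i). We also obtain (iii) for $s=1$.

Let $s\ne1$. The characters in $\cE(G,s)$ are $\ell$-rational, and their restrictions to $\ell$-regular elements span the Brauer characters over $\mathbb Q$. Their degrees are distinct, apart from one pair when $G=G_2(q)$ and $s^2=1$. Exactly one member of that pair occurs in the Lusztig induction of the linear character of order two of a long root Levi subgroup, so $\cG_1$ fixes both. This proves (ii) and (iii).
\end{proof}

\begin{prop}\label{bc}
Blocks of types (b) and (c) are good.
\end{prop}

\begin{proof}
For type (b) use Lemma~\ref{nil}. In type (c), $\cG_B$ fixes all Brauer characters and all classes of weights. Semidihedral and wreathed $2$-groups have no non-trivial automorphisms of odd order, so Lemma~\ref{rigid}(ii) applies.
\end{proof}

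\subsection{Blocks of Type (d)}
Put $N=N_G(T)_\theta$. For a reflection $w\in W_T$, let $L_w\geqslant T$ be the Levi subgroup with relative Weyl group $\langle w\rangle$. If $w\in W$, then $\theta$ has a unique linear extension $\theta_w$ to $L_w$ which is trivial on $[\mathbf L_w,\mathbf L_w]^F$.

There is a unique linear character $\tilde\theta$ of $N$ which agrees with every $\theta_w$ on $N\cap L_w$. Uniqueness holds since $W$ is generated by reflections. Existence is clear if $\theta=1$ or $W$ is cyclic. If $W=\mathfrak S_3$, then $\theta$ has two linear extensions to $N$, and one of them has the required property. If $W=C_2^2$, we use that the derived subgroups of the two groups $\mathbf L_w$ commute. By uniqueness, $\tilde\theta$ is invariant under $\cG_{T,\theta}$. We call
$$x_0=(D_0,\Ind_N^{N_G(T)}\tilde\theta)$$
the \emph{reference pair}.

\begin{prop}\label{main}
Let $B$ be of type (d) and $G\leqslant\cA\leqslant(\cG_1)_B$. Then every $\varphi\in\IBr(B)$ is stable and linked to $x_0$. If $D_0$ is a defect group, then the same holds for every weight of $B$.
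\end{prop}

\begin{proof}
Put $\cN=\cA_{T,\theta}$, so that $\cA=G\cN$.

\emph{Step 1: the action on $T$.} Up to an inner automorphism, $F_p$ acts on $T$ as $t\mapsto t^p$. So each element of $\cN$ acts on $T$ as a power map times some $v\in W_T$, and $v$ normalizes $W$. In all the cases listed above, the normalizer of $W$ in $W_T$ is $W\langle-1\rangle$. Hence $\cN$ acts on $T$ through the group generated by $W$ and the power maps. In particular, $\cN=N\cN_Q$ for every $Q\leqslant D_0$.

\emph{Step 2: a Levi subgroup.} If $\ell\geqslant5$ or $W=\mathfrak S_3$, let $w$ be a reflection in $W$. Otherwise let $w\in W_T$ be a reflection in a short root. Put $L=L_w$ and $Q=O_\ell(Z(L))$. Then $Q$ and $D_0/Q$ are cyclic, and $C_G(Q)=L$.

For $\ell=3$ the last equality is the reason for our choice of $w$. An element of order $3$ in the centre of a short root Levi subgroup has that subgroup as its centralizer. If $W=\mathfrak S_3$, then $Z(L)$ is cyclic of order $q^3\mp1$ and $|Q|\geqslant9$, so again the centralizer is $L$.

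We have $N_W(Q)\leqslant\langle w,-1\rangle$, which is an $\ell'$-group.

\emph{Step 3: pairs above $\theta$.} Let $\sigma$ be the chain $(D_0)$ or $(Q\leqslant D_0)$, and let $W'=N_W(\sigma)$. The irreducible Brauer characters of $N_G(\sigma)$ above $\theta$ are the characters $\Ind(\tilde\theta\eta)$ with $\eta\in\IBr(W')$. We show that the corresponding pairs are stable and linked to $x_0$.

Identify $W'$ with a subgroup of $\GL(\Omega_1(D_0))=\GL_2(\ell)$, and let $Z$ be the group of scalars. Each $\eta$ is $\cH$-invariant: it is rational, or else it has values in $\mathbb Q(\sqrt{-3})$ and $\ell\equiv1\bmod3$. All Brauer characters of $Z$ are $\cH$-invariant. So $\eta$ has an $\cH$-invariant extension to the central product $W'Z$.

By Step 1, $\cN_\sigma$ acts on $\Omega_1(D_0)$ through $W'Z$. By inflation we obtain an $\cN_\sigma$-invariant extension $\hat\eta$ of $\eta$ to $\Gamma_{\sigma,\theta}$ which is trivial on $C_\Gamma(D_0)_\theta$. For each extension $\hat\theta$ of $\tilde\theta$ to $\Gamma_{T,\theta}$, send
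$$\Ind_{\Gamma_{T,\theta}}^{N_\Gamma(D_0)}\hat\theta\ \longmapsto\ \Ind_{\Gamma_{\sigma,\theta}}^{N_\Gamma(\sigma)}(\hat\theta\hat\eta).$$
This map commutes with $\Lambda$ and $\cA$. Both characters lie above the Brauer character of $C_\Gamma(D_0)$ induced from the restriction of $\hat\theta$ to $C_\Gamma(D_0)_\theta$. So the map preserves $\beta$ and is a link. For $\sigma=(D_0)$ this proves the assertion on weights.

\emph{Step 4: the normalizer of $Q$.} Let $b=\bl(\theta)^L$, and let $e$ be the block of $N_G(Q)$ covering $b$. Since $N_W(Q)$ is an $\ell'$-group, $D_0$ is a defect group of $e$. By Lemma~\ref{cyc} and Step 3, all pairs $(Q,\psi)$ with $\psi\in\IBr(e)$ are stable and linked to $x_0$.

\emph{Step 5: the Brauer characters of $B$.} Let $\varphi\in\IBr(B)$, and choose $\chi\in\cX$ with $d_{\chi\varphi}=1$. By Lemma~\ref{fix}, we may apply Lemma~\ref{tate} to $\varphi$, $\chi$ and $Q=\langle u\rangle$. For $\ell$-regular $y\in L$, the character formula for Lusztig restriction gives
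$$M(\tilde\varphi)(y)=\chi(uy)={}^*\!R_L^G(\chi)(uy)={}^*\!R_L^G(\chi)(y).$$
The last equality holds because $u$ is central in $L$ and ${}^*\!R_L^G(\chi)\in\mathbb Z\cE(L,\ell')$.

By generalized Harish-Chandra theory, $\cX=\{\chi_\eta\mid\eta\in\Irr(W)\}$, and the part of ${}^*\!R_L^G(\chi_\eta)$ in $b$ is
$$\sum_{\eta'\in\Irr(W\cap\langle w\rangle)}\pm\langle\eta_{W\cap\langle w\rangle},\eta'\rangle\,\chi^L_{\eta'}.$$
For $s=1$ this is \cite[Thm.~3.2]{BMM}. For $s\neq1$ it follows from that result by Jordan decomposition, as all characters involved are uniform. The $\chi^L_{\eta'}$ form a basic set of $b$ by \cite{GH}.

Every irreducible character of one of our groups $W$ restricts to $W\cap\langle w\rangle$ without multiplicities. Therefore the multiplicities of the irreducible Brauer characters of $b$ in $M(\tilde\varphi)_L$ have greatest common divisor $1$. The same then holds for the multiplicities of the $\psi\in\IBr(e)$ in $M(\tilde\varphi)_{N_G(Q)}$.

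Let $m_\psi(\tilde\varphi,\tilde\psi)$ be the multiplicity of $\tilde\psi\in E(Q,\psi)$ in $M(\tilde\varphi)$. These functions satisfy the hypotheses of Lemma~\ref{bary}. With Step 4, we conclude that $\varphi$ is linked to $x_0$.
\end{proof}

\section{The Groups $G_2(q)$}

Throughout this section $G=G_2(q)$ with $q\geqslant5$.

\subsection{The Principal Block for $\ell\leqslant3$}

\begin{prop}\label{G2a}
Blocks of type (a) of $G$ are good.
\end{prop}

\begin{proof}
By \cite[Prop.~4.39]{Sch} there is an $\Aut(G)$-equivariant bijection $\IBr(B)\to\cW(B)$. The group $\cH$ fixes $\IBr(B)$ pointwise by Lemma~\ref{fix}(i). We check that it fixes the weights $(R,\psi)$, which are listed in \cite[Prop.~4.25, 4.33]{Sch}.

For $\ell=2$ all weight characters are rational. For $\ell=3$ there are three kinds.
\begin{itemize}
\item Characters of $C_2^2$, and the Steinberg character of $\SL_2(3)$. These are rational.
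\item The two extensions of that Steinberg character to a group $\SL_2(3).2$. They are distinguished by their determinants, which have order at most $2$.
\item The characters of $N_G(R)/R$ when $R\cong3^{1+2}_+$ is a Sylow subgroup. This quotient is a Sylow $2$-subgroup of $\Out(R)=\GL_2(3)$, and all its irreducible representations are defined over $\F_3$.
\end{itemize}
So the bijection is $\cG$-equivariant.

Any $\ell'$-subgroup of the cyclic complement to $G$ in $\Aut(G)$ consists of field automorphisms. It centralizes a subgroup $G_2(q_0)$, where $q=q_0^m$ and $\ell\nmid m$. As $(q^2-1)_\ell=(q_0^2-1)_\ell$, this subgroup contains a Sylow $\ell$-subgroup of $G$. Now apply Lemma~\ref{rigid}(i).
\end{proof}

\subsection{The Graph Automorphism}
Let $B$ be of type (d) with $\cG_B\not\leqslant\cG_1$. Then $p=3$ and $5\leqslant\ell\mid q^2-1$. Since $\gamma$ interchanges the root lengths, $W\ne C_2$. Since there are no semisimple elements of order $3$, $W\ne\mathfrak S_3$. Thus $\theta^2=1$, and $\cG_B=\cG$.

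\begin{lem}\label{yok}
If $5\leqslant\ell\mid q-1$, then every block of maximal defect is good.
\end{lem}

\begin{proof}
Let $UT$ be the standard Borel subgroup, $D=O_\ell(T)$, and $\varepsilon=|U|^{-1}\sum_{u\in U}u\in kG$. The algebra $\varepsilon kG\varepsilon$ has the basis $\varepsilon n\varepsilon$, $n\in N_G(T)$. These elements multiply as in $N_G(T)$ whenever lengths add. For a simple root $r$ and $n_r=n_r(1)$ we have \cite{Yo}
$$q\,(\varepsilon n_r\varepsilon)^2=\varepsilon n_r^2\varepsilon+\sum_{t\in\F_q^\times}\varepsilon h_r(t)n_r\varepsilon .$$
The elements $(d-1)\varepsilon$ with $d\in D$ generate a nilpotent ideal. Modulo this ideal the sum vanishes, and $q=1$ in $k$. So $\varepsilon n\varepsilon\mapsto nD$ identifies the quotient with $k[N_G(T)/D]$.

The standard complement to $G$ in $\Aut(G)$ normalizes $U$ and $T$. Hence $\varepsilon k\Gamma\varepsilon$ maps in the same way onto $k[N_\Gamma(T)/D]$. It follows that $S\mapsto\varepsilon S$ is a $\cG$-equivariant bijection from the simple $kG$-modules with $\varepsilon S\ne0$ onto the weights with first component $D$. It maps extensions to extensions, compatibly with $\Lambda$ and $\cA$.

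Let $K$ be a conjugacy class of $\Gamma$, with class sum $\hat K$. The coefficient of $nD$ in the image of $\hat K\varepsilon$ is $|K\cap UnDU|$. The group $D$ acts on this set by conjugation, with fixed points $K\cap C_\Gamma(D)\cap nD$. So $\hat K$ acts on $\varepsilon\tilde S$ as its image under the Brauer homomorphism does. Hence $\beta$ is preserved.

The same argument for $G$ shows that the bijection preserves blocks. Since $|\IBr(B)|=|\cW(B)|$, it involves all simple modules in blocks of maximal defect.
\end{proof}

\begin{prop}\label{graph}
If $p=3$, $5\leqslant\ell\mid q+1$ and $\theta^2=1$, then $B$ is good.
\end{prop}

\begin{proof}
The automorphism $\gamma$ acts as a transposition on $\Irr(W)$, and hence on $\cW(B)$. It also acts as a transposition on $\cX$. The fixed members of $\cX$ are
\begin{itemize}
\item $1_G$, the Steinberg character, and the cuspidal characters $G_2[1]$, $G_2[-1]$, if $\theta=1$;
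\item the semisimple and the regular character of $\cE(G,s)$, if $\theta\ne1$.
\end{itemize}
The bijection $\cX\to\IBr(B)$ given by unitriangularity is equivariant. So there is a $\cG$-equivariant bijection $\IBr(B)\to\cW(B)$. For the two Brauer characters moved by $\gamma$, Proposition~\ref{main} provides the links.

It remains to link a $\cG$-invariant $\varphi\in\IBr(B)$ with a $\cG$-stable weight $y$, for $\cA=\cG$. Write $\Gamma/G=\Gamma_2/G\times\Gamma_o/G$ as the product of its $2$-part and its odd part. Then $E(\varphi)$ and $E(y)$ decompose accordingly, and $\Aut(G)$ acts trivially on both.

The involution $\gamma^f$ does not act on $\Omega_1(D_0)$ like an element of $W_T$. Indeed, for odd $f$ it interchanges the root lengths, and for even $f$ it acts like a scalar with square $-1$. Hence $C_\Gamma(D_0)\leqslant\Gamma_o$. So every block of $\Gamma_o$ above $B$ is covered by just one block of $\Gamma$.

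Proposition~\ref{main}, applied to $\cH\times\Gamma_o$, takes care of the odd parts and of $\beta$. It therefore suffices to show that $y$ and $\varphi$ have $\cH$-invariant extensions to the $2$-part.

\emph{The weight.} The group $N_{\Aut(G)}(D_0)$ acts on the $\F_\ell$-space $V=\Omega_1(D_0)$. For $\theta=1$, the four $\gamma$-invariant characters of $W$ extend to the following modules over $\F_\ell$: the trivial module, $\det V$, $V$, and the two-dimensional summand of the symmetric square of $V$.

Let $\theta\ne1$. As in \cite[\S4.1]{Sch}, realize $G$ as $\mathbf G^{v_2F}$, where $v_2=n_b(1)n_{-(2a+b)}(1)$. This element lifts $-1\in W_T$ and commutes with all $n_r(1)$. It is the only lift with this property, so $\gamma$ fixes it. Thus $\gamma$ acts on $G$, normalizes $T$, and satisfies $\gamma^{2f}=v_2$ in $\Aut(G)$.

One of the three conjugate characters of order two of $T$ is fixed by $\gamma$, and we take it as $\theta$. Conjugating by the $n_r(1)$ shows that $v_2$ is a product $n_r(\pm1)n_{r'}(\pm1)$ for each pair of orthogonal roots. Hence $\tilde\theta(v_2)=1$. So $\tilde\theta$ extends to $N\langle\gamma\rangle$ with value $1$ at $\gamma$, and this extension is rational. Multiplying it by $\det V$ deals with the second invariant weight.

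\emph{The Brauer character.} The group $\cH$ acts on the extensions of $\varphi$ to $\Gamma_2$ through the holomorph of a cyclic $2$-group, which is itself a $2$-group. So it is enough to find an $\cH$-invariant virtual Brauer character of $\Gamma_2$ whose restriction to $G$ contains $\varphi$ with odd multiplicity. Choose a $\gamma$-invariant $\chi\in\cX$ with $d_{\chi\varphi}=1$.

If $\chi$ is not cuspidal, it occurs once in $\Ind_{UT_+}^G(\theta_+)$. Here $UT_+$ is the standard Borel subgroup and $\theta_+$ is a $\gamma$-invariant character of $T_+$ with $\theta_+^2=1$. This induced character extends to a rational character of $\Aut(G)$, and hence so does $\chi$.

Now let $\chi=G_2[-1]$ and $j=1$, or $\chi=G_2[1]$ and $j=2$. Let $w_1,w_2$ be the simple reflections, and consider the Deligne--Lusztig variety $X=X((w_1w_2)^j)$. We use the cyclic shift operators $D_{w_i}$ of \cite{BM}. The map $\Theta=D_{w_2}\circ\gamma$ is an endomorphism of $X$ which normalizes the action of $G$ as $\gamma$ does. With $C=D_{w_2}\circ D_{w_1}$ we have $\Theta^2=CF_3$ and $C^j=F$. So if $j\mid f$, then
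$$\Theta^{2f}=F^{f/j+1}.$$

The trace formula of \cite[III.2.3]{DM} gives the trace of $F^m$ on the virtual multiplicity space of $\chi$ in $H_c^*(X,\mathbb Q_\ell)$. It equals $\pm\lambda^m$ for all $m\geqslant1$, where $\lambda=-q$ for $j=1$ and $\lambda=q^2$ for $j=2$. In both cases $\lambda\equiv1\bmod\ell$.

Take the $\chi$-isotypic parts of the generalized $\lambda$-eigenspaces of $F$, and reduce them modulo $\ell$. The operator $\Theta^{2f}$ is trivial on the composition factors, which are therefore $\F_\ell\Aut(G)$-modules. Their alternating sum is $\cH$-invariant and restricts to $\pm\chi^\circ$, as required.

There remains $\chi=G_2[1]$ with $f$ odd. Then $\Gamma_2=G\langle\gamma^f\rangle$, and by Brunat's character table of this group \cite{Br} the extensions of $\chi$ have values in $\mathbb Q(\sqrt{-3})$. From $3^f\equiv-1$ we get $-3\equiv3^{f+1}\bmod\ell$, which is a square. So these extensions are $\cH$-invariant.
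\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{crit} we must show that every block $B$ is good. Proposition~\ref{defchar} covers $\ell=p$, and Lemma~\ref{cyc} covers cyclic defect groups. Types (a), (b) and (c) are treated in Propositions~\ref{G2a} and~\ref{bc}.

Let $B$ be of type (d). If $\cG_B\leqslant\cG_1$, then by Proposition~\ref{main} any bijection $\IBr(B)\to\cW(B)$ has the required properties. Otherwise Lemma~\ref{yok} or Proposition~\ref{graph} applies.
\end{proof}

\section{The Groups $\trial$}

Throughout this section $G=\trial$, so that $\cG=\cG_1$.

\subsection{The Principal Block for $\ell\leqslant3$}

\begin{prop}\label{D4a}
Blocks of type (a) of $G$ are good.
\end{prop}

\begin{proof}
The group $\Aut(G)$ fixes $\IBr(B)$ and $\cW(B)$ pointwise \cite[Prop.~5.10, 5.13, 5.22]{Sch}. So does $\cH$. For Brauer characters this is Lemma~\ref{fix}(i). The weight characters listed in \cite[Prop.~5.11, 5.19]{Sch} are all of the kinds already considered in Proposition~\ref{G2a}.

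Write $q=q_0^m$, where $m$ is the $\ell'$-part of $f$. For $\ell=2$, the Hall $2'$-subgroup of $\langle F_p\rangle$ centralizes $G_2(q_0)$. For $\ell=3$, the Hall $3'$-subgroup centralizes ${}^3\!D_4(q_0)$. The order formulas show that these subgroups have index prime to $\ell$ in $G$. So Lemma~\ref{rigid}(i) applies.
\end{proof}

\subsection{Non-Principal $3$-Blocks of Non-Abelian Defect}

\begin{prop}\label{S3}
If $\ell=3$ and $B$ is of type (d) with $W=\mathfrak S_3$, then $B$ is good.
\end{prop}

\begin{proof}
Take $\cA=\cG_B$. By Proposition~\ref{main} it suffices to show that the weights are stable and linked to $x_0$.

Let $D\leqslant N$ be a Sylow $3$-subgroup of $G$, and put $H=C_G(Z(D))$. This is a Levi subgroup of type $A_2$ containing $N$, and $\tilde\theta$ extends to a linear character $\theta_H$ of $H$. By An's description \cite[Prop.~5.23]{Sch}, the three weights of $B$ have the form
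$$\big(R,\ \Ind_{N_H(R)}^{N_G(R)}(\theta_H\xi)\big),\qquad Z(R)=Z(D).$$
There are two cases.
\begin{itemize}
\item $R=D$, and $\xi$ is one of the two characters of $N_H(D)/DC_G(D)\cong C_2$.
\item $R\cong3^{1+2}_+$, and $\xi$ is the Steinberg character of $N_H(R)/RC_G(R)\cong\SL_2(3)$.
\end{itemize}
In both cases $\cA=G\cA_{H,\theta_H,R}$. For $R=D$ this is Sylow's theorem, and otherwise it follows from the uniqueness of the weight.

Put $\tilde H=\Gamma_{H,\theta_H}$. Then $\xi$ has an $\cA_{H,\theta_H,R}$-invariant extension $\hat\xi$ to $N_{\tilde H}(R)$ which is trivial on $C_{\tilde H}(R)$. For $R=D$, take the trivial character or the character of the action on $D/D_0\cong C_3$; note that $D_0$ is the only abelian subgroup of index $3$ in $D$. In the other case, inflate the Steinberg character of $\Out(R)=\GL_2(3)$. In particular, the weights are stable.

For each extension $\hat\theta$ of $\theta_H$ to $\tilde H$, send
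$$\Ind_{N_{\tilde H}(D_0)}^{N_\Gamma(D_0)}\hat\theta\ \longmapsto\ \Ind_{N_{\tilde H}(R)}^{N_\Gamma(R)}(\hat\theta\hat\xi).$$
This is a bijection from $E(x_0)$ to the extensions of the weight character, and it commutes with $\Lambda$ and $\cA$.

The character $\hat\xi$ lies in the principal block. By Brauer's third main theorem, twisted by $\hat\theta$, both inducing characters lie in blocks which induce the block $\bl(\hat\theta)$ of $\tilde H$. By transitivity of block induction, $\beta$ takes the value $\bl(\hat\theta)^\Gamma$ on both sides. So the map is a link.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We again use Lemma~\ref{crit}. The case $\ell=p$ is Proposition~\ref{defchar}, and blocks with cyclic defect groups are good by Lemma~\ref{cyc}. Types (a), (b) and (c) are covered by Propositions~\ref{D4a} and~\ref{bc}. A block of type (d) is good by Proposition~\ref{main} if its defect groups are abelian, and by Proposition~\ref{S3} if they are not.
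\end{proof}

\end{document}
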